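\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Non-extendability and indices of CAR flows]{On the non-extendability and the indices of CAR flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

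\begin{abstract}
We give a short proof of the theorem of Bikram and Markiewicz on CAR flows: these E$_0$-semigroups are equimodular, they are not modularly extendable, their relative commutant index is $2$, and their coupling index is $0$. The last three assertions all come from one elementary lemma about creation and annihilation operators.

As an application, we recover the existence of infinitely many cocycle conjugacy classes of E$_0$-semigroups without a modular extension on each hyperfinite factor of type II$_1$, II$_\infty$ or III$_\lambda$, $0<\lambda<1$.
\end{abstract}
\maketitle

\section{Introduction}

An E$_0$-semigroup on a factor $M$ is a semigroup $(\alpha_t)_{t\ge0}$ of normal unital endomorphisms of $M$ with $\alpha_0=\id$ and weak$^*$ continuous orbits. When $M$ has type I, product systems classify these semigroups up to cocycle conjugacy \cite{Arv}. The study of the II$_1$ case goes back to Powers~\cite{Pow} and Alevras~\cite{Alev}, and Margetts and Srinivasan~\cite{MS} added to it the superproduct system and the coupling index. The CAR flows are basic examples beyond type I. Bikram, Izumi, Srinivasan and Sunder~\cite{BISS} showed that the tracial ones have no modular extension, and Bikram~\cite{Bik} did the same for a class of flows on type III factors. Bikram and Markiewicz \cite[Theorem~5.10 and Corollary~5.12]{BM} enlarged this class, studied both indices, and concluded that the tensor powers of a CAR flow are pairwise non-cocycle conjugate. That is the result we reprove here.

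The proof in \cite{BM} uses different tools for the different assertions. Equimodularity comes from Takesaki's theorem and a general criterion. The relative commutant $\alpha_t(M)'\cap M$ is found by means of the Powers--St{\o}rmer equivalence theorem, a tensor splitting theorem and two crossed product decompositions, and it is then fed into the extendability criterion of \cite{BISS}. The coupling index needs the computation of the superproduct system in \cite{Bik}, and the bijection between units and addits of \cite{MS}. Margetts and Srinivasan \cite[Section~4]{MS2} later gave a more direct computation of the superproduct system, valid for all the states considered below. It starts from a description of the intertwiners as an intersection of two modules, and their treatment of units again rests on addits.

None of these tools is needed in our proof. Like Bikram~\cite{Bik}, we start from the observation that if $T$ is an intertwiner, then suitable left and right fields agree on the vector $T\Omega$. He solves the resulting equations by comparing coefficients in an eigenbasis of the two-point operator. Our simplification is to split them by parity. On even vectors the difference of the two fields is just an annihilation operator, and on odd vectors the equations have no nonzero solution. This determines the intertwiners, and with them the algebra whose index we want. The same computation with one sign changed shows that this algebra is an irreducible subfactor.

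Several other ideas are borrowed. Recovering Fock operators from left and right fields is the usual inversion of a Bogoliubov transformation, and our treatment of odd vectors is an easy case of the obstruction of Shale and Stinespring~\cite{ShSt}. The evaluation of the index from two complementary projections is taken from \cite{BM}, the use of tensor powers from \cite{Alev,BM}, and the argument with shrinking cubes from \cite{MS,BM}, where it is applied to addits instead of units.

Section~\ref{sec:semigroups} collects the definitions and the general facts about the index that we use. In Section~\ref{sec:car} we recall the Araki--Wyss representation, which is our only input specific to the CAR algebra, and give the proof.

\emph{Throughout, Hilbert spaces are separable, inner products are linear on the left, von Neumann algebras have separable predual, and endomorphisms preserve adjoints.}

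\section{E$_0$-semigroups on factors}\label{sec:semigroups}

Let $M\subseteq\CB(\CF)$ be a factor with a cyclic and separating unit vector $\Omega$ and modular conjugation $J$, and let $\alpha$ be an E$_0$-semigroup on $M$.

\begin{Definition}
We call $\alpha$ \emph{equimodular} with respect to the vector state of $\Omega$ if $U_tx\Omega=\alpha_t(x)\Omega$ defines isometries $U_t$ which commute with $J$. We call $\alpha$ \emph{modularly extendable} if for each $t$ there is a normal endomorphism $\theta$ of $\CB(\CF)$ such that
\[
\theta(xJyJ)=\alpha_t(x)J\alpha_t(y)J,\qquad x,y\in M.
\]
\end{Definition}

By uniqueness of the standard form \cite{Haa}, the second property is unchanged if the vector state is replaced by any faithful normal semifinite weight.

\subsection{Coupling index}
The superproduct system of $\alpha$ has fibers
\[
H_\alpha(t)=\{T\in\CB(\CF): \alpha_t(x)T=Tx \text{ and } J\alpha_t(x)J\,T=T\,JxJ \text{ for all } x\in M\}.
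\]
If $\alpha$ is equimodular, then $U_t\in H_\alpha(t)$. Since $M$ commutes with $JMJ$, we then also have
\begin{equation}\label{eq:xU}
xU_t\in H_\alpha(t),\qquad x\in\alpha_t(M)'\cap M.
\end{equation}

\begin{Definition}[\cite{MS}]
A \emph{unit} is a strongly continuous semigroup $(T_t)_{t\geq0}$ with $T_0=1$ and $T_t\in H_\alpha(t)$. The covariance of two units is given by $(T'_t)^*T_t=e^{t\kappa(T,T')}1$. If units exist, the \emph{coupling index} $\ind_c(\alpha)$ is the dimension of the Hilbert space defined by the form $\sum_{T,T'}\kappa(T,T')f(T)\overline{g(T')}$ on the finitely supported functions of sum zero on the set of units.
\end{Definition}

\subsection{Relative commutant index}
A faithful normal conditional expectation $E$ of $M$ onto a subfactor $N$ has a dual operator-valued weight $E^{-1}$ from $N'$ to $M'$, and $\ind E=E^{-1}(1)$ is its Kosaki index. The minimum over all $E$ is denoted by $[M:N]$. We use three standard facts.
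\begin{itemize}
\item[(I1)] If $E$ preserves the vector state and $e$ is the projection $x\Omega\mapsto E(x)\Omega$, then $E^{-1}(e)=1$ \cite{Kos}.
\item[(I2)] If $N'\cap M=\C1$, then $E$ is unique \cite[Th\'eor\`eme~1.5.5]{Con73}.
\item[(I3)] $[M_1\vt M_2:N_1\vt N_2]=[M_1:N_1]\,[M_2:N_2]$ \cite[Corollary~5.6]{Lon}.
\end{itemize}

\begin{Definition}[\cite{Alev,BM}]
Put $N_\alpha(t)=(\alpha_t(M)'\cap M)\vee\alpha_t(M)$. The \emph{relative commutant index} is $c_\alpha(t)=[M:N_\alpha(t)]$. It is defined whenever $N_\alpha(t)$ is a factor and is the range of a faithful normal conditional expectation.
\end{Definition}

This is a cocycle conjugacy invariant, because an isomorphism carrying $\alpha_t$ to $\Ad(v_t)\circ\beta_t$ carries $N_\alpha(t)$ onto $v_tN_\beta(t)v_t^*$.

\section{CAR flows}\label{sec:car}

Let $\CK\neq0$ be a Hilbert space, and let $(S_t)_{t\ge0}$ be the right shift on $\CH=L^2(0,\infty)\otimes\CK$. Fix $R\in\CB(\CH)$ with $0\le R\le1$ such that
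\begin{equation}\label{eq:hyp}
\ker R=\ker(1-R)=0,\qquad S_t^*RS_t=R,\qquad RS_t\CH\subseteq S_t\CH\qquad(t\ge0).
\end{equation}
Then $RS_t=S_tS_t^*RS_t=S_tR$, so $R$ commutes with all $S_t$ and $S_t^*$. The scalar shift semigroup is irreducible, and hence $R=1\otimes R_0$ with $R_0\in\CB(\CK)$.

The CAR algebra over $\CH$ has generators $c(f)$, linear in $f\in\CH$. Let $\omega_R$ be its gauge invariant quasi-free state with $\omega_R(c(g)^*c(f))=\langle Rf,g\rangle$, and let $\pi_R$ be the GNS representation. The operators $\pi_R(c(f))$ generate a hyperfinite factor $M$ \cite{PS}.

\begin{Definition}
The \emph{CAR flow} of $R$ is the E$_0$-semigroup $\alpha$ on $M$ determined by $\alpha_t(\pi_R(c(f)))=\pi_R(c(S_tf))$.
\end{Definition}

We work in the usual Fock model of $\pi_R$. Let $\CL=\CH\oplus\overline{\CH}=L^2(0,\infty)\otimes(\CK\oplus\overline{\CK})$, with the conjugation $\overline{f\oplus\bar g}=g\oplus\bar f$. We write $S_t$ for the shift on $\CL$ as well, and $\CL_I$ for the space of functions supported in an interval $I$. Put
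\[
A=R^{1/2}\oplus\overline{(1-R)^{1/2}},\qquad B=(1-R)^{1/2}\oplus\overline{R^{1/2}}.
\]
These are commuting injective operators which act only on the tensor factor $\CK\oplus\overline{\CK}$, and
\[
A^2+B^2=1,\qquad \overline{Ah}=B\bar h,\qquad \overline{Bh}=A\bar h .
\]
Let $\CF=\CF(\CL)$ be the antisymmetric Fock space, with vacuum $\Omega$ and creation operators $\ell(h)\eta=h\wedge\eta$. Let $\Gamma$ be the parity operator, equal to $(-1)^n$ on $n$-particle vectors. Define the \emph{fields}
\[
w(h)=\ell(Ah)+\ell(A\bar h)^*,\qquad h\in\CL .
\]
The following description of the Araki--Wyss representation \cite{AW} is standard; see \cite[Section~10.2]{Der}. The representation $\pi_R$ is realized on $\CF$, with GNS vector $\Omega$, by $\pi_R(c(f)+c(g)^*)=w(f\oplus\bar g)$. The vector $\Omega$ is cyclic and separating for $M$, and its modular conjugation is
\begin{equation}\label{eq:J}
J(h_1\wedge\dots\wedge h_n)=\bar h_n\wedge\dots\wedge\bar h_1 .
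\end{equation}
Thus the fields generate $M$, fields with disjoint supports anticommute, and $\alpha_t(w(h))=w(S_th)$.

By \eqref{eq:J} we have $J\ell(h)J=\ell(\bar h)\Gamma$, and so $J\ell(h)^*J=-\ell(\bar h)^*\Gamma$. Therefore
\[
w(Bh)=\ell(ABh)+\ell(A^2\bar h)^*,\qquad
Jw(B\bar h)J=\bigl(\ell(ABh)-\ell(B^2\bar h)^*\bigr)\Gamma .
\]
For a sign $\eps=\pm$, put $Z_\eps(h)=w(Bh)-\eps Jw(B\bar h)J$. Subtracting, we obtain
\begin{equation}\label{eq:Z}
Z_\eps(h)\xi=
\begin{cases}
\ell(\bar h)^*\xi, & \text{if }\Gamma\xi=\eps\xi,\\[2pt]
2\ell(ABh)\xi+\ell\bigl((A^2-B^2)\bar h\bigr)^*\xi, & \text{if }\Gamma\xi=-\eps\xi .
\end{cases}
\end{equation}
In particular $Z_+(h)\Omega=0$ for every $h\in\CL$.

\begin{Lemma}\label{lem:parity}
Let $I\subseteq(0,\infty)$ be a nonempty open interval, and suppose that $\xi\in\CF$ satisfies $Z_\eps(h)\xi=0$ for all $h\in\CL_I$. Then $\Gamma\xi=\eps\xi$ and $\xi\in\CF(\CL_I^\perp)$.
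\end{Lemma}

\begin{proof}
The operators $Z_\eps(h)$ anticommute with $\Gamma$, so the component $\eta$ of $\xi$ of parity $-\eps$ satisfies the same equations. If $g_n\to0$ weakly in $\CL$, then $\ell(g_n)^*\to0$ strongly, since these operators are uniformly bounded and tend to zero on each vector $h_1\wedge\dots\wedge h_m$. Take $h_n=e_n\otimes k$, with $(e_n)$ orthonormal in $L^2(I)$ and $k\ne0$. Both $ABh_n$ and $(A^2-B^2)\bar h_n$ tend weakly to zero, and $\|ABh_n\|$ is a constant $\delta>0$. From \eqref{eq:Z} and the identity $\|\ell(g)\eta\|^2+\|\ell(g)^*\eta\|^2=\|g\|^2\|\eta\|^2$ we get
\[
0=\lim_n\|Z_\eps(h_n)\eta\|=2\delta\|\eta\| .
\]
Hence $\Gamma\xi=\eps\xi$. Now \eqref{eq:Z} says that $\ell(h)^*\xi=0$ for all $h\in\CL_I$, that is, $\xi\in\CF(\CL_I^\perp)$.
\end{proof}

Let $U_t$ be the second quantization of $S_t$. Let $\Gamma_t$ be the second quantization of the operator equal to $-1$ on $\CL_{(0,t)}$ and to $1$ on $\CL_{(t,\infty)}$. Both commute with $J$ by \eqref{eq:J}.

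\begin{Lemma}\label{lem:intertwiners}
If $T\in H_\alpha(t)$, then $\xi=T\Omega$ is an even vector in $\CF(\CL_{(0,t)})$, and $T\eta=\xi\wedge U_t\eta$ for all $\eta\in\CF$. In particular, $\Gamma_tT=T$.
\end{Lemma}

\begin{proof}
We have $Z_+(S_th)\xi=TZ_+(h)\Omega=0$ for all $h\in\CL$, so the first claim is Lemma~\ref{lem:parity} for $I=(t,\infty)$. It follows that $\eta\mapsto\xi\wedge U_t\eta$ is a bounded operator which intertwines $\ell(h)$ with $\ell(S_th)$ and $\ell(h)^*$ with $\ell(S_th)^*$. It therefore intertwines each $x\in M$ with $\alpha_t(x)$. So it sends $x\Omega$ to $\alpha_t(x)\xi=Tx\Omega$, and it equals $T$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $0\le R\le1$ satisfy \eqref{eq:hyp}, and let $\alpha$ be its CAR flow.
\begin{enumerate}
\item $\alpha$ is equimodular with respect to $\omega_R$.
\item $\alpha$ is not modularly extendable. Neither is $\alpha\otimes\beta$, for any E$_0$-semigroup $\beta$ on any factor $P$.
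\item $c_\alpha(t)$ is defined and equal to $2$ for every $t>0$.
\item $\ind_c(\alpha)=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) The isometry $U_t$ fixes $\Omega$ and satisfies $U_tw(h)=w(S_th)U_t$. Hence $U_tx\Omega=\alpha_t(x)\Omega$ for $x\in M$, and we have seen that $U_t$ commutes with $J$.

\smallskip
(2) The first assertion is the case $P=\C$ of the second. Represent $P$ on a space $\CG$ with a cyclic and separating vector and modular conjugation $J_P$, so that $M\vt P$ has modular conjugation $J\otimes J_P$. Suppose that $\theta$ is a modular extension of $\alpha_t\otimes\beta_t$, with $t>0$. A normal unital representation of $\CB(\CF\otimes\CG)$ is a multiple of the identity representation, so there are isometries $V_i$ with
\[
\sum_iV_iV_i^*=1,\qquad \theta(X)V_i=V_iX\quad\text{for all }X\in\CB(\CF\otimes\CG).
\]
Take $X=x\otimes1$ and $X=JxJ\otimes1$, with $x\in M$. We see that the matrix entries of $V_i$, relative to an orthonormal basis of $\CG$, lie in $H_\alpha(t)$. Lemma~\ref{lem:intertwiners} gives $(\Gamma_t\otimes1)V_i=V_i$ for all $i$. Hence $\Gamma_t=1$, which is false.

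\smallskip
(3) Fix $t>0$ and write $N=N_\alpha(t)$. Call a field \emph{past} if it is supported in $(0,t)$, and \emph{future} if it is supported in $(t,\infty)$. The future fields generate $\alpha_t(M)$. Conjugation by $\Gamma_t$ negates past fields and fixes future fields. Hence
\[
E(x)=\tfrac12(x+\Gamma_tx\Gamma_t)
\]
is a faithful normal $\omega_R$-preserving conditional expectation of $M$ onto $M\cap\{\Gamma_t\}'$.

We first show that $E(M)=N$. If $x\in\alpha_t(M)'\cap M$, then $x\Omega$ is an even vector in $\CF(\CL_{(0,t)})$, by \eqref{eq:xU} and Lemma~\ref{lem:intertwiners}. So $E(x)\Omega=x\Omega$, and $E(x)=x$ because $\Omega$ is separating. As $E$ also fixes $\alpha_t(M)$, we get $N\subseteq E(M)$. Conversely, $M$ is the weak$^*$ closed span of the products $ab$, where $a$ is a word in past fields and $b$ is a word in future fields. If $a$ has odd length, then $E(ab)=0$. If $a$ has even length, then $a\in\alpha_t(M)'\cap M$ and $E(ab)=ab\in N$.

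Next we show that $N'\cap M=\C1$. Fix a past field $u$ which is a self-adjoint unitary, for instance $u=\pi_R(c(f)+c(f)^*)$ with $f$ a unit vector supported in $(0,t)$. Let $x\in N'\cap M$, and put $z_\pm=x\pm uxu$. Both $z_\pm$ commute with future fields. If $v$ is a past field, then $x$ commutes with the elements $uv$ and $vu$ of $N$. This gives $(uxu)v=vx$ and $xv=v(uxu)$, so $z_\pm v=\pm vz_\pm$. Thus $z_+$ is central, hence scalar. Since $z_-$ commutes with $JMJ$,
\[
Z_-(h)z_-\Omega=-z_-Z_+(h)\Omega=0,\qquad h\in\CL_{(0,t)},
\]
and $z_-\Omega$ is odd by Lemma~\ref{lem:parity}. It is also even, because $z_-\in\alpha_t(M)'\cap M$. So $z_-=0$, and $x=z_+/2$ is scalar.

In particular $N$ is a factor, and $c_\alpha(t)=\ind E$ by (I2). The projection in (I1) is $e=\frac12(1+\Gamma_t)$. The self-adjoint unitary $u'=JuJ\in M'$ anticommutes with $\Gamma_t$, so $e+u'eu'=1$. Therefore
\[
\ind E=E^{-1}(e)+u'E^{-1}(e)u'=2 .
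\]

\smallskip
(4) The semigroups $(e^{\lambda t}U_t)$, $\lambda\in\C$, are units. Their covariance is $\lambda+\bar\mu$, which gives the zero form on functions of sum zero. So it suffices to show that there are no other units.

Let $(T_t)$ be a unit and put $\xi_t=T_t\Omega$. By Lemma~\ref{lem:intertwiners}, $\xi_t$ is an even vector in $\CF(\CL_{(0,t)})$ and
\begin{equation}\label{eq:unit}
\xi_{s+t}=\xi_s\wedge U_s\xi_t .
\end{equation}
The function $t\mapsto\langle\xi_t,\Omega\rangle$ is continuous and multiplicative, with value $1$ at $0$, so it equals $e^{\lambda t}$ for some $\lambda$. After rescaling we may assume that $\lambda=0$. Suppose that some $\xi_t$ differs from $\Omega$. Let $n\geq1$ be least such that the $n$-particle component $\eta_t$ of $\xi_t$ is nonzero for some $t$. By evenness, $n\ge2$. By minimality, \eqref{eq:unit} gives $\eta_{s+t}=\eta_s+U_s\eta_t$, and hence
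\[
\eta_t=\sum_{j=0}^{m-1}U_{jt/m}\,\eta_{t/m},\qquad m\geq1.
\]
View $\eta_t$ as a vector-valued $L^2$ function on $(0,\infty)^n$. It is supported in the union of the $m$ cubes $(jt/m,(j+1)t/m)^n$, whose total measure $t^nm^{1-n}$ tends to $0$. So $\eta_t=0$ for all $t$, a contradiction. Thus $\xi_t=\Omega$, and $T_t=U_t$ by Lemma~\ref{lem:intertwiners}.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} contains \cite[Theorem~5.10]{BM}. That statement assumes in addition that $R$ and $1-R$ are invertible, that a certain trace is infinite, and, for (4), that $R$ is diagonalizable with $\frac12\notin\sigma(R)$. That (4) holds without these assumptions already follows from \cite{MS2}. In \cite{BM}, item (3) reads $1<c_\alpha(t)\le2$. This must be understood for $t>0$, since $N_\alpha(0)=M$.
\end{Remark}

\begin{Corollary}\label{cor:powers}
Let $\alpha$ be as in Theorem~\ref{thm:main}, and let $P$ be any factor. The E$_0$-semigroups $\alpha^{\otimes k}\otimes\id_P$, $k\ge1$, are not modularly extendable, and no two of them are cocycle conjugate. Consequently each hyperfinite factor of type II$_1$, II$_\infty$ or III$_\lambda$, $0<\lambda<1$, carries infinitely many pairwise non-cocycle conjugate E$_0$-semigroups which are not modularly extendable.
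\end{Corollary}

\begin{proof}
Non-extendability is Theorem~\ref{thm:main}(2). By the commutation theorem for tensor products, relative commutants are computed factor by factor, so
\[
N_{\alpha^{\otimes k}\otimes\id_P}(t)=N_\alpha(t)^{\bar\otimes k}\vt P .
\]
By Theorem~\ref{thm:main}(3) and (I3), the relative commutant index is $2^k$ for $t>0$, and this invariant determines $k$.

For the last assertion take $R=\frac12$, so that $\omega_R$ is a trace and $M$ is the hyperfinite II$_1$ factor. Let $P$ be the given hyperfinite factor. Then $M^{\bar\otimes k}\vt P$ is hyperfinite and has the same type as $P$. It is isomorphic to $P$, because there is only one hyperfinite factor of each of the listed types \cite{Con76}.
\end{proof}

\begin{Remark}
The case $P=\C$ gives \cite[Corollary~5.12]{BM}, whichever isomorphisms are used there to identify the tensor powers of $M$ with $M$. The extra factor $P$ is needed to reach type II$_\infty$. Although \cite[Remark~5.11]{BM} lists this type among the possibilities for $M$, Margetts and Srinivasan \cite[Section~4]{MS2} observe that under \eqref{eq:hyp} the factor $M$ has type II$_1$ if $R=\frac12$ and type III otherwise.
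\end{Remark}

\end{document}
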